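\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{cor}[thrm]{Corollary}
\newtheorem{dfn}[thrm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Hn}{\mathbb H^n}
\newcommand{\bG}{\boldsymbol G}
\newcommand{\bN}{\boldsymbol N}
\newcommand{\bn}{\boldsymbol n}
\newcommand{\be}{\boldsymbol e}
\newcommand{\bc}{\boldsymbol c}
\newcommand{\mS}{\mathcal S}
\newcommand{\mH}{\mathcal H}
\newcommand{\mD}{\mathcal D}
\newcommand{\mM}{\mathcal M}
\newcommand{\mL}{\mathcal L}
\newcommand{\nh}{\nabla_H}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Closed self-shrinkers in Carnot groups]
{Closed self-similar solutions of the horizontal mean curvature flow}
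\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Horizontal mean curvature flow. Self-shrinkers. Heisenberg
group. Tangential horizontal Laplacian. Characteristic points}

\maketitle

\tableofcontents

\section{\textbf{Introduction}}

In this paper we ask whether a closed hypersurface in a non-Abelian
Carnot group can collapse to a point self-similarly under the flow by
horizontal mean curvature. We show that this does happen in every
Heisenberg group $\Hn$, and that in no such Carnot group can the
hypersurface be star-shaped. The flow was introduced by Bonk and
Capogna \cite{BC}. Its weak solutions have been studied, among other
places, in \cite{CC}, \cite{DDR}, \cite{FLM}, \cite{BaC}, \cite{BFF}
and \cite{CNP}.

In $\R^m$, the hypersurfaces which shrink by homotheties are the
models for the singularities of the mean curvature flow. Huisken
\cite{Hu} proved that for $m\geq 3$ the round sphere is the only
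closed one with non-negative mean curvature, and Angenent \cite{An}
discovered an embedded shrinking torus. In a Carnot group $\bG$ the
homotheties are replaced by the non-isotropic dilations
$\delta_\lambda$, with infinitesimal generator $\mD$. The family
$\delta_{\sqrt{-\tau}}\,\mS$, $\tau<0$, moves by horizontal mean
curvature when
\begin{equation}\label{ss0}
\mH\,|\bN^H|\ =\ \frac12\,\la \mD,\bN\ra
\end{equation}
at the non-characteristic points of $\mS$. Here $\mH$ is the $H$-mean
curvature, $\bN$ is a Riemannian normal, and $\bN^H$ is its horizontal
projection. We call such an $\mS$ a \emph{self-shrinker}.

Round vertical cylinders satisfy \eqref{ss0}, but the natural compact
candidates do not. Capogna and Citti pointed out that the metric sphere
does not evolve self-similarly, and in the introduction of \cite{CC}
they recorded as an open question \emph{whether there is any closed
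manifold which gives rise to a self-similar solution}. The subsequent
evidence has been negative. Ferrari, Liu and Manfredi \cite{FLM}
computed the evolution of the gauge sphere in $\mathbb H^1$, and it is
not self-similar. The closest work to ours is the recent one of
Bombardieri, Fogagnolo and Franceschi \cite{BFF}. They consider in
$\mathbb H^1$ rotationally invariant topological spheres whose $H$-mean
curvature extends to a continuous positive function, such as Pansu's
sphere, and they prove that none of them evolves self-similarly through
a Lipschitz arrival time. They also conjecture that suitable mean convex
flows which vanish at a point do not approach a compact self-similar
profile, and are instead asymptotically cylindrical.

Our first main result, Theorem \ref{T:torus}, answers the question of
Capogna and Citti in the affirmative: \emph{for every $n\geq1$ the group
$\Hn$ contains an embedded real analytic self-shrinker which is
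diffeomorphic to $\mathbb S^{2n-1}\times\mathbb S^1$ and has empty
characteristic locus}. In Proposition \ref{P:level} we verify that its
generalized flow in the sense of \cite{CC} is the self-similar one.

The second main result, Theorem \ref{T:star}, concerns arbitrary Carnot
groups and involves no symmetry: \emph{a Carnot group contains a smooth,
closed, star-shaped self-shrinker if and only if it is Abelian}. No
assumption is made on the characteristic locus. In groups of step two it
follows that there are no closed strictly mean convex self-shrinkers,
see Corollary \ref{C:mc}.

We use some identities from the calculus on hypersurfaces of Danielli,
Garofalo and Nhieu \cite{DGN}. In that calculus $\mH$ is a trace, over
the horizontal tangent space, of a symmetrized horizontal Hessian. It
can be recovered by applying the tangential horizontal Laplacian to
the coordinates of the first two layers, while the skew-symmetric part
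of the Hessian records the group constants. Self-similar solutions are
not considered in \cite{DGN}. We recall the formulas we need in section
\ref{S:prelim}.

In section \ref{S:rot} we apply them to rotationally invariant
hypersurfaces of $\Hn$. With $\rho=|z|^2/4$, equation \eqref{ss0}
becomes
\[
\rho\,\kappa\ =\ \la\gamma-\bc,\bn\ra\ ,\qquad \bc=(n-\tfrac12,0)\ ,
\]
for a curve $\gamma$ in the half-plane $\{(\rho,t)\mid\rho>0\}$ with
curvature $\kappa$ and normal $\bn$. The notable feature is that the
support function is taken with respect to $\bc$, and not with respect
to the center of the dilations. As for the curves of Abresch and Langer
\cite{AL}, it cannot change sign, although here the factor $\rho$
deprives us of their first integral. This rules out all rotationally
invariant spheres. In section \ref{S:exist} we find a closed profile by
shooting, the method used in \cite{An}. Section \ref{S:level} deals with
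the generalized flow.

Sections \ref{S:char} and \ref{S:star} contain the proof of Theorem
\ref{T:star}. We borrow from the Euclidean theory the observation that
the mean curvature and the translations are eigenfunctions of the
linearization of \eqref{ss0}, with eigenvalues $1$ and $1/2$, see
\cite{CM}. In a Carnot group a translation in the $j$-th layer has
eigenvalue $j/2$, and for $j\geq2$ this is at odds with the positivity
of $\la\mD,\bN\ra$. Two difficulties arise. The linearized operator is
singular at the characteristic points, and we build a barrier there from
the horizontal gradient. Also, in step two the eigenvalues coincide, and
the horizontal tangent bundle need not be bracket-generating. In that
case we conclude by studying a coordinate of the second layer on the set
where the maximum is attained.

We should make clear what is not proved here. Theorem \ref{T:star}
excludes smooth compact star-shaped profiles, but it does not establish
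the cylindrical asymptotics conjectured in \cite{BFF}. We also do not
know whether our torus is unique, or which Carnot groups other than
$\R^m$ and $\Hn$ contain closed self-shrinkers.

\section{\textbf{Hypersurfaces in Carnot groups}}\label{S:prelim}

Let $\bG$ be a Carnot group of step $r$, with identity $e$ and
stratified Lie algebra $V_1\oplus\dots\oplus V_r$. We fix a scalar
product which makes the layers orthogonal, and we identify the Lie
algebra with the left-invariant vector fields. Given an orthonormal
basis $X_1,\dots,X_m$ of $V_1\cong\R^m$, we write
\[
\nh w=(X_1w,\dots,X_mw)\ ,\qquad
\nh^2w=\Big[\tfrac12(X_iX_jw+X_jX_iw)\Big]_{i,j}\ .
\]
The dilation $\delta_\lambda$ acts on $V_j$ as multiplication by
$\lambda^j$, and $\mD w=\frac{d}{d\lambda}(w\circ\delta_\lambda)|_{\lambda=1}$.
If $w$ is homogeneous of degree $k$ and $T\in V_j$, then $\mD w=kw$ and
$Tw$ is homogeneous of degree $k-j$.

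Suppose for a moment that $r=2$. Let $x\in\R^m$ and $t_1,\dots,t_k$ be
the exponential coordinates of the two layers, the latter relative to an
orthonormal basis $T_1,\dots,T_k$ of $V_2$. Then
\begin{equation}\label{euler}
\mD\ =\ \sum_{i=1}^m x_iX_i+2\sum_{s=1}^k t_sT_s\ .
\end{equation}
For a unit vector $T\in V_2$ let $t$ be the coordinate in the direction
$T$, and define $J$ by $\la Jv,v'\ra=\la[v,v'],T\ra$ for $v,v'\in V_1$.
The matrix $J$ is skew-symmetric, and $J\neq0$ because $V_2=[V_1,V_1]$.
We have, see \cite[Section 5]{DGN},
\begin{equation}\label{coord}
X_ix_j=\delta_{ij}\ ,\qquad \nh t=\tfrac12Jx\ ,\qquad \nh^2t=0\ ,\qquad
[X_i,X_j]t=\la JX_i,X_j\ra\ .
\end{equation}

We return to a general $\bG$. Let $\mS$ be a hypersurface of class
$C^2$, with local defining function $\phi$. Its characteristic locus
$\Sigma_\mS$ is the subset where $\nh\phi=0$. On the open set
$\{\nh\phi\neq0\}$ we put
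\[
\nu=\frac{\nh\phi}{|\nh\phi|}\ ,\qquad \Pi=I-\nu\otimes\nu\ ,\qquad
Y_i=\sum_{j=1}^m\Pi_{ij}X_j\ ,\qquad \mH=\sum_{i=1}^mX_i\nu_i\ .
\]
The vector fields $Y_i$ are tangent to the level sets of $\phi$. They
are the components of the tangential horizontal gradient of \cite{DGN},
and $\sum Y_i^2$ is the tangential horizontal Laplacian. We will use the
identities
\begin{equation}\label{M}
\mM[\phi]\ \overset{def}{=}\ \tr(\Pi\,\nh^2\phi)\ =\ |\nh\phi|\,\mH\ ,
\end{equation}
\begin{equation}\label{lap}
\sum_{i=1}^mY_i^2w\ =\ \tr(\Pi\,\nh^2w)-\mH\,\la\nh w,\nu\ra\ ,
\end{equation}
for which we refer to \cite[Sections 9 and 11]{DGN}.

The zero set of a function $\phi(g,\tau)$ moves by horizontal mean
curvature when $\phi_\tau=\mM[\phi]$ on it. If
$\phi(g,\tau)=\phi_0(\delta_{1/\sqrt{-\tau}}\,g)$, then $\phi_\tau$ and
$\mM[\phi]$ equal $\frac12\mD\phi_0$ and $\mM[\phi_0]$ respectively,
evaluated at $\delta_{1/\sqrt{-\tau}}\,g$ and divided by $-\tau$. This
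leads to the following form of \eqref{ss0}.

\begin{dfn}
A $C^2$ hypersurface $\mS$ is a \emph{self-shrinker} if its local
defining functions satisfy
\begin{equation}\label{ss}
\mM[\phi]\ =\ \tfrac12\,\mD\phi\qquad\text{on }\ \mS\setminus\Sigma_\mS\ .
\end{equation}
We say that $\mS$ is \emph{closed} if it is compact, connected, embedded
and without boundary, and that it is \emph{star-shaped} if $\mD$ is
nowhere tangent to $\mS$.
\end{dfn}

Equation \eqref{ss} depends neither on the defining function nor on the
orientation.

\section{\textbf{Rotationally invariant self-shrinkers in the Heisenberg group}}\label{S:rot}

We write the points of $\Hn$ as $(z,t)$, with $z=(x,y)\in\R^{2n}$, and
we take $X_i=\partial_{x_i}-\frac{y_i}2\partial_t$ and
$X_{n+i}=\partial_{y_i}+\frac{x_i}2\partial_t$. A hypersurface is
\emph{rotationally invariant} if it is preserved by the action of $U(n)$
on $z$. Throughout sections \ref{S:rot} and \ref{S:exist} we let
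\[
\rho=\frac{|z|^2}4\ ,\qquad a=n-\frac12\ ,\qquad \bc=(a,0)\ .
\]
Away from the $t$-axis a rotationally invariant hypersurface is
determined by its \emph{profile} $\gamma=(\rho,t)$, a curve in the
half-plane $\{\rho>0\}$. We parametrize it by Euclidean arc length $s$,
with tangent $\be=(-\sin\theta,\cos\theta)$ and normal
$\bn=(\cos\theta,\sin\theta)$, and we set
\[
p=\la\gamma-\bc,\bn\ra\ ,\qquad q=\la\gamma-\bc,\be\ra\ ,\qquad
\ell=|\gamma-\bc|\ .
\]

\begin{lemma}\label{L:ode}
The hypersurface with profile $\gamma$ has no characteristic points in
$\{\rho>0\}$. It satisfies \eqref{ss} there if and only if
\begin{equation}\label{ode}
\rho'=-\sin\theta\ ,\qquad t'=\cos\theta\ ,\qquad \theta'=\frac p\rho\ .
\end{equation}
Along a solution of \eqref{ode} one has
\begin{equation}\label{pq}
p'=\frac{pq}{\rho}\ ,\qquad \Big(\frac{\ell^2}2\Big)'=q\ .
\end{equation}
In particular, either $p$ never vanishes, or $p\equiv0$ and $\gamma$
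lies on a straight line through $\bc$.
\end{lemma}

\begin{proof}[\textbf{Proof}]
Let $\phi=U(\rho,t)$, with $\nabla U=|\nabla U|\bn$ on $\gamma$. The
vectors $\nh\rho$ and $\nh t$ are orthogonal, and both have length
$\sqrt\rho$. Hence $|\nh\phi|^2=\rho|\nabla U|^2>0$. Since
$\nh^2\rho=\frac12I$ and $\nh^2t=0$, the chain rule and \eqref{M} give
\[
\mM[\phi]\ =\ \rho\,D^2U(\be,\be)+\frac{2n-1}2\,U_\rho\ =\
|\nabla U|\,\big(\rho\,\theta'+\la\bc,\bn\ra\big)\ .
\]
On the other hand,
$\frac12\mD\phi=\rho U_\rho+tU_t=|\nabla U|\la\gamma,\bn\ra$. This proves
\eqref{ode}. The identities \eqref{pq} follow from $\gamma'=\be$ and
$\bn'=\theta'\be$. The first of them is a linear equation for $p$, which
gives the last assertion.
\end{proof}

The next lemma shows that only the straight lines can arrive at the axis
with a limiting direction.

\begin{lemma}\label{L:axis}
Consider a solution of \eqref{ode} on $[0,s_*)$, with $s_*<\infty$.
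Suppose that $\rho\to0$ and that $\theta$ has a finite limit $\theta_*$
as $s\to s_*$. Then $p\equiv0$.
\end{lemma}

\begin{proof}[\textbf{Proof}]
Suppose that $p$ never vanishes. The functions $\gamma,p,q$ have limits
$\gamma_*,p_*,q_*$ at $s_*$. Since $\theta$ is monotone and bounded,
$|p|/\rho$ is integrable. As $\rho\leq s_*-s$, this forces $p_*=0$.
Therefore $\gamma_*-\bc=q_*(-\sin\theta_*,\cos\theta_*)$, and the first
component of this equation reads $a=q_*\sin\theta_*$. We have
$\sin\theta_*\geq0$, because $\rho$ is positive and tends to zero. Thus
$q_*>0$. By \eqref{pq}, $|p|$ is then increasing near $s_*$, which
contradicts $p_*=0$.
\end{proof}

\begin{prop}\label{P:rot}
A closed, rotationally invariant self-shrinker of class $C^2$ in $\Hn$
does not meet the $t$-axis, and its profile is a strictly convex closed
curve. In particular, it is diffeomorphic to
$\mathbb S^{2n-1}\times\mathbb S^1$.
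\end{prop}

\begin{proof}[\textbf{Proof}]
Near a point of the axis the hypersurface would be a graph
$t=\varphi(|z|)$, with $\varphi\in C^2$ and $\varphi'(0)=0$. The slope of
the profile is $dt/d\rho=2\varphi'(|z|)/|z|$, and it tends to
$2\varphi''(0)$. By Lemma \ref{L:axis} the profile would contain a whole
half-line, against compactness. So the profile is an embedded closed
curve in $\{\rho>0\}$. By Lemma \ref{L:ode} its curvature never
vanishes.
\end{proof}

\section{\textbf{Existence of a shrinking torus}}\label{S:exist}

This section is devoted to the proof of our first main result.

\begin{thrm}\label{T:torus}
For every $n\geq1$ there exists a closed, real analytic, rotationally
invariant self-shrinker $\mS\subset\Hn$. It is diffeomorphic to
$\mathbb S^{2n-1}\times\mathbb S^1$, and $\Sigma_\mS=\varnothing$.
\end{thrm}

For $b>0$ we consider the solution of \eqref{ode} with
\[
\rho(0)=a+b\ ,\qquad t(0)=0\ ,\qquad \theta(0)=0\ .
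\]
Since $p(0)=b$, we have $p>0$ and $\theta'>0$ along it. We first check
that it always performs a half turn.

\begin{lemma}\label{L:turn}
There is a number $L(b)>0$ such that $\theta(L(b))=\pi$. The function
$\mathfrak t(b)\overset{def}{=}t(L(b))$ is continuous on $(0,\infty)$.
\end{lemma}

\begin{proof}[\textbf{Proof}]
Suppose that $\theta<\pi$ on the maximal interval $[0,s_*)$. Then
$\theta$ increases to some $\theta_*\in(0,\pi]$, and $\rho$ decreases. If
$s_*<\infty$, maximality forces $\rho\to0$, in contradiction with Lemma
\ref{L:axis}. If $s_*=\infty$, then $\int_0^\infty\sin\theta\,ds\leq a+b$,
and so $\theta_*=\pi$. It follows that $t\to-\infty$ and that
$q=(a-\rho)\sin\theta+t\cos\theta\to+\infty$. By \eqref{pq}, $p$ is
eventually increasing. Hence $\theta'\geq p/(a+b)$ is bounded away from
zero, which is absurd. The continuity of $\mathfrak t$ follows from
$\theta'>0$ and the implicit function theorem.
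\end{proof}

We will show that $\mathfrak t$ changes sign, and for this we need an
area identity. Let $0<s_1\leq L(b)$ be such that $t\geq0$ on $[0,s_1]$,
and write $\rho_1=\rho(s_1)$, $\theta_1=\theta(s_1)$. The arc
$\gamma([0,s_1])$ is the graph $t=f(\rho)$ of a continuous concave
function $f\geq0$ on $[\rho_1,a+b]$, with $f(a+b)=0$. On the interior of
this interval
\begin{equation}\label{G}
G\ \overset{def}{=}\ f-(\rho-a)f'\ =\ p\,\sqrt{1+f'^2}\ >\ 0\ .
\end{equation}
We denote by $w=a+b-\rho_1$ the width of the arc, by $h=\max f$ its
height, and by $A$ the integral of $f$. Since
$\int G\,d\rho=\int p\,ds=\int\rho\,d\theta$, an integration by parts
gives the equality in
\begin{equation}\label{area}
wh\ \leq\ 2A\ =\ \int_0^{\theta_1}\rho\,d\theta+(a-\rho_1)f(\rho_1)\
\leq\ 2wh\ .
\end{equation}
The first inequality comes from the concavity of $f$, and the second one
is obvious.

\begin{lemma}\label{L:small}
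One has $\mathfrak t(b)>0$ for all sufficiently small $b$.
\end{lemma}

\begin{proof}[\textbf{Proof}]
Suppose that $\mathfrak t(b)\leq0$ along a sequence $b\to0$. The function
$t$ increases while $\theta<\pi/2$, and decreases afterwards. So there is
a first $s_1\in(0,L(b)]$ with $t(s_1)=0$, and $\theta_1\in(\pi/2,\pi]$.
From $0<p(s_1)=(\rho_1-a)\cos\theta_1$ we infer that $\rho_1<a$, and that
\begin{equation}\label{w}
w\ =\ b+\frac{p(s_1)}{|\cos\theta_1|}\ .
\end{equation}

For $b=0$ the solution is $\rho=a$, $t=s$, $\theta=0$. By continuous
dependence on the initial data, $h\to\infty$. Now \eqref{area} gives
$wh\leq\pi(a+b)$, so that $w\to0$ and $\rho_1\to a$. The arc lies on one
side of its tangent line at $s_1$, whence
$h\sin\theta_1\leq w|\cos\theta_1|$. Thus $\theta_1\to\pi$.

By \eqref{pq} we have $d\log p=\rho^{-1}d(\ell^2/2)$. Integrating by
parts, we obtain for $0\leq s\leq s_1$
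\begin{equation}\label{logp}
\log\frac{p(s)}b\ =\ \frac{\ell(s)^2}{2\rho(s)}-\frac{b^2}{2(a+b)}
-\frac12\int_0^s\ell^2\,d\Big(\frac1\rho\Big)\ ,
\end{equation}
where $1/\rho$ is increasing. We use this identity twice. At $s=s_1$ we
have $\ell\leq w$, and so $p(s_1)\leq b\exp(w^2/2\rho_1)$. By \eqref{w},
this shows that $w\leq3b$ for small $b$. Next, let $\Lambda$ be the
maximum of $\ell$ on $[0,s_1]$, and take for $s$ a point where it is
attained. Bounding $\ell$ by $\Lambda$ in the integral, and using
$p\leq\Lambda$, we find
\[
\log\frac\Lambda b\ \geq\ \frac{\Lambda^2-b^2}{2(a+b)}\ .
\]
Therefore $h\leq\Lambda=O(\sqrt{\log(1/b)})$, and consequently
$wh\to0$. But \eqref{area} gives $2wh\geq\frac\pi2\rho_1\to\frac\pi2a$,
a contradiction.
\end{proof}

\begin{lemma}\label{L:large}
One has $\mathfrak t(b)<0$ for all sufficiently large $b$.
\end{lemma}

\begin{proof}[\textbf{Proof}]
Suppose that $\mathfrak t(b)\geq0$ along a sequence $b\to\infty$. Then
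$t\geq0$ on $[0,L(b)]$, and we take $s_1=L(b)$. Since
$p(s_1)=a-\rho_1$, we again have $\rho_1<a$. From \eqref{area} we obtain
$bh\leq\pi(a+b)+ah$, and therefore
\begin{equation}\label{h4}
h\ \leq\ 4\qquad\text{for large }b\ .
\end{equation}
For $0\leq s\leq\frac12$ we have $p\leq\ell\leq b+\frac12$ and
$\rho\geq b$, so that $\theta'\leq2$. It follows that
$t(\frac12)\geq\frac12\cos1>\frac14$. In other words,
$f(\rho_2)>\frac14$ for some $\rho_2\in[a+b-\frac12,a+b]$.

We claim that $f(a)$ is exponentially small. In terms of $f$, equation
\eqref{ode} reads $-\rho f''=(1+f'^2)G$. Hence, for $a<\rho<a+b$,
\[
G'\ =\ -(\rho-a)f''\ =\ \Big(1-\frac a\rho\Big)(1+f'^2)\,G\ \geq\
\Big(1-\frac a\rho\Big)G\ .
\]
By concavity and \eqref{h4} we have $|f'(a+\frac b2)|\leq8/b$, so that
$G(a+\frac b2)\leq8$. Integrating the differential inequality over
$[a,a+\frac b2]$, we conclude that
\[
f(a)\ =\ G(a)\ \leq\ 8\Big(1+\frac b{2a}\Big)^ae^{-b/2}\ .
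\]
On the other hand, the concavity of $f$ on $[\rho_1,\rho_2]$ gives
\[
f(a)\ \geq\ \frac{(b-\frac12)\,\mathfrak t(b)+\frac14(a-\rho_1)}{a+b}\ .
\]
Thus $\mathfrak t(b)\to0$ and $\rho_1\to a$, that is, the value of
$(\rho,t,\theta)$ at $s=L(b)$ tends to $(a,0,\pi)$. The solution of
\eqref{ode} issuing from the latter point is $\rho=a$, $t=-s$,
$\theta=\pi$. We now apply continuous dependence backwards, on an
interval of length $5$. For large $b$ it shows that $\theta>\pi/2$ on
$[L(b)-5,L(b)]$, so that this interval is contained in $[0,L(b)]$, and
that $t(L(b)-5)>4$. This contradicts \eqref{h4}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T:torus}}]
By Lemmas \ref{L:turn}, \ref{L:small} and \ref{L:large}, there is $b>0$
with $\mathfrak t(b)=0$. Let $L=L(b)$. The system \eqref{ode} is
invariant under $(s,\rho,t,\theta)\mapsto(-s,\rho,-t,-\theta)$. Our
solution therefore exists on $[-L,L]$, and its values at $\pm L$ are
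$(\rho(L),0,\pm\pi)$. Hence $\gamma$ extends to a periodic real analytic
curve in $\{\rho>0\}$. It has positive curvature and total turning
$2\pi$, so it is embedded. By Lemma \ref{L:ode}, the hypersurface
$\mS=\{(z,t)\mid(|z|^2/4,t)\in\gamma\}$ has all the required properties.
\end{proof}

\section{\textbf{The generalized flow of the torus}}\label{S:level}

The question in \cite{CC} was raised in the framework of viscosity
solutions, so we check that our example is self-similar in that sense as
well. Following \cite{CC}, a continuous function $v$ is a supersolution
of $v_\tau=\mM[v]$ if the following holds whenever $\varphi$ is of class
$C^2$ and $v-\varphi$ has a local minimum. At that point
$\varphi_\tau\geq\mM[\varphi]$ if $\nh\varphi\neq0$, and otherwise
$\varphi_\tau\geq\tr((I-\xi\otimes\xi)\nh^2\varphi)$ for some
$|\xi|\leq1$. It is a solution if both $v$ and $-v$ are supersolutions.
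Since our torus is non-characteristic, a standard barrier argument
applies, and no general comparison principle is needed.

\begin{prop}\label{P:level}
Let $\mS$ be as in Theorem \ref{T:torus}. Let $v\in C(\Hn\times[-1,0))$
be a viscosity solution for $-1<\tau<0$, equal to a positive constant
for all $g$ outside a fixed compact set. Suppose that $v(\cdot,-1)$ is
negative inside $\mS$ and positive outside. Then
$\{v(\cdot,\tau)=0\}=\delta_{\sqrt{-\tau}}\,\mS$ for all $\tau\in[-1,0)$.
\end{prop}

\begin{proof}[\textbf{Proof}]
Let $\phi_0$ be a smooth defining function of $\mS$, negative inside and
equal to $1$ outside a compact set, and put
$\phi(g,\tau)=\phi_0(\delta_{1/\sqrt{-\tau}}\,g)$. We fix $\tau_0\in(-1,0)$
and work in $\Hn\times[-1,\tau_0]$. By \eqref{ss} there are
$\epsilon_0,C>0$ such that $\nh\phi\neq0$ and
$|\phi_\tau-\mM[\phi]|\leq C|\phi|$ on $\{|\phi|\leq\epsilon_0\}$. Thus
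$\psi=e^{-C(\tau+1)}\phi$ satisfies $\psi_\tau\leq\mM[\psi]$ on
$\{0\leq\phi\leq\epsilon_0\}$.

For $0<\epsilon<\epsilon_0e^{-C}$ let $\mu>0$ be the infimum of
$v(\cdot,-1)$ on $\{\phi_0\geq\epsilon/2\}$. Choose a smooth
non-decreasing function $\chi$, equal to $-\sup|v|$ on
$(-\infty,\epsilon/2]$ and to $\mu$ on $[\epsilon,\infty)$, and set
$\Psi=\chi(\psi)$. Where $\chi'(\psi)>0$ we have $\nh\Psi\neq0$ and
$\Psi_\tau\leq\mM[\Psi]$. Where $\chi'(\psi)=0$ we also have
$\chi''(\psi)=0$, so the first and second derivatives of $\Psi$ vanish.
Moreover, $\Psi\leq v$ for $\tau=-1$ and outside a compact set.

If $\Psi>v$ at some point with $\tau<\tau_0$, then for small
$\varepsilon>0$ the function $v-\Psi+\varepsilon/(\tau_0-\tau)$ has a
negative interior minimum. The test function
$\Psi-\varepsilon/(\tau_0-\tau)$ then violates the definition of
supersolution. Hence $v\geq\mu$ on $\{\psi\geq\epsilon\}$, and since
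$\epsilon$ is arbitrary, $v>0$ on $\{\phi>0\}$. The same argument,
applied to $-v$ and $-\phi$, gives $v<0$ on $\{\phi<0\}$. The conclusion
follows by continuity.
\end{proof}

\section{\textbf{Characteristic points of star-shaped self-shrinkers}}\label{S:char}

In this section and the next, $\bG$ is a Carnot group of step $r\geq2$,
and we suppose that $\mS\subset\bG$ is a closed, star-shaped
self-shrinker of class $C^\infty$. The orbits of the dilations in
$\bG\setminus\{e\}$ form a sphere of dimension $\dim\bG-1\geq2$. The
projection of $\mS$ onto this sphere is a local diffeomorphism, hence a
covering, hence a diffeomorphism. We can thus define a smooth positive
function $u$ on $\bG\setminus\{e\}$ by
\[
u(\delta_\lambda g)\ =\ \lambda^2\ ,\qquad g\in\mS\ ,\ \lambda>0\ .
\]
From now on $\nu$, $\Pi$, $Y_i$ and $\mH$ refer to $\phi=u-1$. We also set
\[
W=|\nh u|\ ,\qquad \mathcal O=\{W\neq0\}\ ,\qquad P_{ij}=X_jX_iu\ .
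\]
The set $\mathcal O$ is dense. Indeed, if $\nh u$ vanished on a ball,
then $u$ would be constant there, whereas $\mD u=2u>0$. Since $\mM[u]$
is homogeneous of degree zero, \eqref{ss} becomes
\begin{equation}\label{one}
\tr(\Pi P)\ =\ \mM[u]\ =\ 1\qquad\text{in }\ \mathcal O\ .
\end{equation}

The linearization of $\mM$ at $u$ is the operator, defined in
$\mathcal O$,
\begin{equation}\label{L}
\mL w\ =\ \tr(\Pi\,\nh^2w)-\frac1W\,\la\Pi(P+P^t)\nu,\nh w\ra\ .
\end{equation}
At a local maximum of $w$ in $\mathcal O$ one has $\mL w\leq0$. From
$\Pi\nh u=0$ and \eqref{one} we obtain, for every $\alpha\in\R$,
\begin{equation}\label{prod}
\mL(u^\alpha w)\ =\ u^\alpha\mL w+\alpha u^{\alpha-1}w\ .
\end{equation}

The drift in \eqref{L} may blow up at $\Sigma_\mS$. The next two lemmas
show that the equation constrains the matrix $P$ at such points strongly
enough to produce a barrier.

\begin{lemma}\label{L:P}
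Let $g_0\in\Sigma_\mS$, and let $d$ be the rank of $P=P(g_0)$. Then
$d\geq2$, and with $\sigma=1/(d-1)$ one has
\[
\tr P\ =\ 1+\sigma\ ,\qquad \tr(P^2)\ \leq\ d\sigma^2\ .
\]
\end{lemma}

\begin{proof}[\textbf{Proof}]
By \eqref{one} and the density of $\mathcal O$, we have $P\neq0$. Let $R$
be the range of $P$, and put $\sigma=\tr P-1$. For $X\in V_1$ we have
$\nh u(g_0\exp sX)=sPX+O(s^2)$. Every unit vector $\xi\in R$ is therefore
a limit of values of $\nu$ at points which tend to $g_0$, and
\eqref{one} gives $\la P\xi,\xi\ra=\sigma$. This means that the
restriction of $P$ to $R$ has the form $\sigma I+\Omega$, with $\Omega$
skew-symmetric. Since $P$ takes its values in $R$, we obtain
$\tr P=d\sigma$ and $\tr(P^2)=d\sigma^2-|\Omega|^2$. Finally,
$1+\sigma=d\sigma$ gives $(d-1)\sigma=1$.
\end{proof}

\begin{lemma}\label{L:barrier}
There exist $\epsilon>0$ and $\beta\in(0,1)$ such that the function
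$B=(W^2/u)^\beta$ satisfies $\mL B>0$ on $\mS\cap\{0<W<\epsilon\}$.
\end{lemma}

\begin{proof}[\textbf{Proof}]
At a point of $\mS\setminus\Sigma_\mS$ we put
\[
P'=\Pi P\Pi\ ,\qquad v_1=\Pi P\nu\ ,\qquad v_2=\Pi P^t\nu\ .
\]
We have $\frac12\nh(W^2)=WP^t\nu$ and $\frac12\nh^2(W^2)=P^tP+O(W)$,
uniformly on $\mS$. Since $\tr(\Pi P^tP)=|P'|^2+|v_2|^2$, we obtain from
\eqref{L}
\begin{equation}\label{LW}
\tfrac12\mL(W^2)\ =\ |P'|^2-\la v_1,v_2\ra+O(W)\ .
\end{equation}

We claim that
\begin{equation}\label{liminf}
\liminf\ \mL(W^2)\ \geq\ \frac1m\qquad\text{as }W\to0\text{ in }
\mS\setminus\Sigma_\mS\ .
\end{equation}
By compactness, it is enough to consider a sequence which converges to
some $g_0\in\Sigma_\mS$, and along which $\nu$ converges. We keep the
same letters for the limits. The limit $\nu$ need not lie in the range of
$P$, but we still have $\tr P'=1$ by \eqref{one}. Lemma \ref{L:P} then
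gives $\la P\nu,\nu\ra=\sigma$. Writing $P$ in blocks with respect to
$\nu^\perp\oplus\R\nu$, we find
\[
d\sigma^2\ \geq\ \tr(P^2)\ =\ \tr(P'^2)+2\la v_1,v_2\ra+\sigma^2\ .
\]
Consequently,
\[
|P'|^2-\la v_1,v_2\ra\ \geq\ |P'|^2+\frac12\tr(P'^2)-\frac1{2(d-1)}\ .
\]
The matrix $P'$ has rank at most $d$. It has therefore at most $d$
non-zero complex eigenvalues $\lambda_i$, counted with multiplicity, and
their sum is $1$. Schur's inequality $|P'|^2\geq\sum|\lambda_i|^2$ now
gives
\[
|P'|^2+\frac12\tr(P'^2)\ \geq\ \frac32\sum_i(\operatorname{Re}\lambda_i)^2\
\geq\ \frac3{2d}\ .
\]
Since $2\leq d\leq m$, we have
$\frac3{2d}-\frac1{2(d-1)}\geq\frac1{2d}\geq\frac1{2m}$. In view of
\eqref{LW}, this proves \eqref{liminf}.

On $\mS\setminus\Sigma_\mS$, where $u=1$, the chain rule and \eqref{prod}
give
\[
\mL B\ =\ \beta\,W^{2\beta-2}\Big\{\mL(W^2)-W^2-4(1-\beta)|v_2|^2\Big\}\ .
\]
The vector $v_2$ is bounded on $\mS\setminus\Sigma_\mS$. By
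\eqref{liminf}, the expression in braces is positive when $1-\beta$ and
$W$ are small enough.
\end{proof}

\section{\textbf{Non-existence of star-shaped self-shrinkers}}\label{S:star}

We are now in a position to prove our second main result.

\begin{thrm}\label{T:star}
A Carnot group of step $r\geq2$ contains no closed, star-shaped
self-shrinker of class $C^\infty$.
\end{thrm}

In $\R^m$, of course, the sphere of radius $\sqrt{2(m-1)}$ is such a
hypersurface. Before turning to the proof we record a consequence, in
which mean convexity is understood as in \cite{BFF}.

\begin{cor}\label{C:mc}
A Carnot group of step two contains no closed self-shrinker $\mS$ of
class $C^\infty$ such that $\mH\geq c>0$ on $\mS\setminus\Sigma_\mS$.
\end{cor}

\begin{proof}[\textbf{Proof}]
By \eqref{M} and \eqref{ss}, we have $\mD\phi\geq2c|\nh\phi|>0$ on
$\mS\setminus\Sigma_\mS$. Let $g_0\in\Sigma_\mS$. Since $d\phi(g_0)$
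vanishes on $V_1$, it does not vanish on $V_2=[V_1,V_1]$. Hence
$X_jX_i\phi(g_0)\neq0$ for some $i,j$. The vector $X_j(g_0)$ is tangent
to $\mS$. Along a curve in $\mS$ through $g_0$ with this velocity we have
$|\nh\phi|\geq c'|s|$, and so $\mD\phi\geq2cc'|s|$, for small $s\neq0$ of
both signs. As $\mD\phi$ is differentiable, this forces $\mD\phi(g_0)>0$.
Thus $\mS$ is star-shaped, against Theorem \ref{T:star}.
\end{proof}

We will use the following form of Bony's strong maximum principle,
see \cite[Th\'eor\`eme 3.1]{Bo}.

\begin{thrm}\label{T:bony}
Let $Y_0,Y_1,\dots,Y_m$ be smooth vector fields on an open set
$\mathcal O$, and let $w\in C^2(\mathcal O)$ satisfy
$\sum_{i=1}^mY_i^2w+Y_0w\geq0$. If an integral curve of a vector field
in the Lie algebra generated by $Y_1,\dots,Y_m$ contains a point where
$w$ attains its maximum over $\mathcal O$, then $w$ is constant on that
curve.
\end{thrm}

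\begin{proof}[\textbf{Proof of Theorem \ref{T:star}}]
We argue by contradiction, with the notation of section \ref{S:char}. A
vector field $T\in V_r$ commutes with $X_1,\dots,X_m$. Applying it to
\eqref{one} we get $\mL(Tu)=0$. The function
\[
\zeta\ =\ u^{\frac{r-2}2}\,Tu
\]
is homogeneous of degree zero, and by \eqref{prod} it satisfies
\begin{equation}\label{zeta}
\mL\zeta\ =\ \frac{r-2}{2u}\,\zeta\qquad\text{in }\ \mathcal O\ .
\end{equation}
Among the unit vectors of $V_r$ we choose $T$ so that
$M=\max_\mS\zeta$ is as large as possible. We have $M>0$. Otherwise $Tu$
would vanish identically for all $T\in V_r$, and the compact set $\mS$
would contain the unbounded curves $s\mapsto g\exp sT$. We let
\[
K\ =\ \{g\in\mS\mid\zeta(g)=M\}\ .
\]
By homogeneity, the points of $K$ maximize $\zeta$ over all of
$\bG\setminus\{e\}$.

\smallskip

\emph{Step 1: $K\cap\mathcal O\neq\varnothing$.} Suppose that
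$K\subset\Sigma_\mS$. Let $B$ be as in Lemma \ref{L:barrier}, and for
$\varepsilon>0$ let $g_\varepsilon\in\mS$ be a maximum point of the
continuous function $\zeta+\varepsilon B$, which is also homogeneous of
degree zero.

Take $g_0\in K$. By Lemma \ref{L:P} there is $X\in V_1$ with
$P(g_0)X\neq0$. Along the curve $g_0\exp sX$ we have $\zeta\geq M-Cs^2$
and $B\geq c|s|^{2\beta}$ for small $s$. Since $\beta<1$, the maximum of
$\zeta+\varepsilon B$ is strictly larger than $M$. As $B=0$ on
$\Sigma_\mS$, it follows that $g_\varepsilon\in\mathcal O$.

When $\varepsilon\to0$ the points $g_\varepsilon$ accumulate only at
$K$, so that $W(g_\varepsilon)\to0$ and $\zeta(g_\varepsilon)\to M>0$. By
\eqref{zeta} and Lemma \ref{L:barrier}, we have
$\mL(\zeta+\varepsilon B)>0$ at $g_\varepsilon$ for small $\varepsilon$.
This is impossible at a maximum point.

\smallskip

\emph{Step 2: reduction to $r=2$.} At a point of $K\cap\mathcal O$ we
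have $0\geq\mL\zeta=\frac{r-2}2M$. This proves the theorem when $r\geq3$.

From now on $r=2$, so that $\zeta=Tu$ and $\mL\zeta=0$. By \eqref{lap},
the operator $\mL$ differs from $\sum Y_i^2$ by a smooth vector field on
$\mathcal O$. The $Y_i$ and their commutators are tangent to $\mS$.
Theorem \ref{T:bony} therefore shows that
\begin{equation}\label{inv}
K\cap\mathcal O\ \text{ is invariant under the local flows of the }Y_i
\text{ and of the }[Y_i,Y_j]\ .
\end{equation}
By the choice of $T$, at every point of $K$ the vector
$\sum_s(T_su)T_s$ has length at most $M$, and its scalar product with $T$
equals $M$. It thus coincides with $MT$. Let $t$ and $J$ be associated
with $T$ as in \eqref{coord}. From $\mD u=2u$ and \eqref{euler} we obtain
\begin{equation}\label{Mt}
\la x,\nh u\ra\ =\ 2(1-Mt)\qquad\text{on }\ K\ .
\end{equation}

In the two remaining steps we use an elementary fact. If $J$ vanished on
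the hyperplane $\nu^\perp$, then by skew-symmetry we would also have
$J\nu=0$, and hence $J=0$. Thus
\begin{equation}\label{J}
J\Pi\ \neq\ 0\qquad\text{at every point of }\mathcal O\ .
\end{equation}

\smallskip

\emph{Step 3: $t$ is constant on $K$.} Let $g$ be a point where $t$
attains either its maximum or its minimum over the compact set $K$. By
\eqref{Mt}, it is enough to prove that $\la x,\nh u\ra=0$ at $g$, since
then both extreme values equal $1/M$. This is clear if $g\in\Sigma_\mS$.

If $g\in\mathcal O$, then \eqref{inv} gives $Y_it=0$ and $[Y_i,Y_j]t=0$
at $g$. By \eqref{coord}, the first of these conditions says that
$\Pi Jx=0$. If $Jx\neq0$, then $\nu$ is parallel to $Jx$, and hence it is
orthogonal to $x$. If instead $Jx=0$, then $\nh t(g)=0$, and the second
condition becomes
\[
0\ =\ \sum_{k,l}\Pi_{ik}\Pi_{jl}\,[X_k,X_l]t\ ,\qquad\text{that is,}\qquad
\Pi J\Pi=0\ .
\]
Together with \eqref{J}, this shows that $\nu$ belongs to the range of
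$J$. That range is orthogonal to the kernel of $J$, which contains $x$.
In both cases $\la x,\nu\ra=0$.

\smallskip

\emph{Step 4: conclusion.} By Step 3 and \eqref{inv}, we have
$Y_it=Y_i^2t=0$ on $K\cap\mathcal O$. Since $\nh^2t=0$, formula
\eqref{lap} gives $\mH\la\nh t,\nu\ra=0$ on this set. But $\mH=1/W\neq0$
by \eqref{M} and \eqref{one}. Both the tangential and the normal part of
$\nh t$ therefore vanish, that is, $Jx=0$ on $K\cap\mathcal O$. By
\eqref{inv} we may differentiate this identity along the $Y_i$, and since
$Y_ix_j=\Pi_{ij}$ we obtain $J\Pi=0$ on $K\cap\mathcal O$. This set is
not empty by Step 1, so we have reached a contradiction with \eqref{J}.
The proof is complete.
\end{proof}

\begin{thebibliography}{BFF}

\bibitem[AL]{AL} U. Abresch \& J. Langer, \emph{The normalized curve
shortening flow and homothetic solutions}, J. Differential Geom.
\textbf{23} (1986), 175--196.

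\bibitem[An]{An} S. B. Angenent, \emph{Shrinking doughnuts}, in:
Nonlinear diffusion equations and their equilibrium states, 3,
Birkh\"auser, Boston, 1992, 21--38.

\bibitem[BaC]{BaC} E. Baspinar \& G. Citti, \emph{Uniqueness of viscosity
mean curvature flow solution in two sub-Riemannian structures}, SIAM J.
Math. Anal. \textbf{51} (2019), 2633--2659.

\bibitem[BFF]{BFF} G. Bombardieri, M. Fogagnolo \& V. Franceschi,
\emph{Mean-convex horizontal mean curvature flow in the Heisenberg
group}, preprint, 2026, arXiv:2610.38929.

\bibitem[BC]{BC} M. Bonk \& L. Capogna, \emph{Horizontal mean curvature
flow in the Heisenberg group}, preprint.

\bibitem[Bo]{Bo} J.-M. Bony, \emph{Principe du maximum, in\'egalit\'e de
Harnack et unicit\'e du probl\`eme de Cauchy pour les op\'erateurs
elliptiques d\'eg\'en\'er\'es}, Ann. Inst. Fourier (Grenoble) \textbf{19}
(1969), 277--304.

\bibitem[CC]{CC} L. Capogna \& G. Citti, \emph{Generalized mean curvature
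flow in Carnot groups}, Comm. Partial Differential Equations \textbf{34}
(2009), 937--956.

\bibitem[CNP]{CNP} A. Cesaroni, M. Novaga \& P. Pozzi, \emph{A
semi-discrete scheme for horizontal mean curvature flow in the Heisenberg
group}, preprint, 2026, arXiv:2610.20054.

\bibitem[CM]{CM} T. H. Colding \& W. P. Minicozzi II, \emph{Generic mean
curvature flow I; generic singularities}, Ann. of Math. \textbf{175}
(2012), 755--833.

\bibitem[DGN]{DGN} D. Danielli, N. Garofalo \& D. M. Nhieu,
\emph{Sub-Riemannian calculus on hypersurfaces in Carnot groups}, Adv.
Math. \textbf{215} (2007), 292--378.

\bibitem[DDR]{DDR} N. Dirr, F. Dragoni \& M. von Renesse, \emph{Evolution
by mean curvature flow in sub-Riemannian geometries: a stochastic
approach}, Commun. Pure Appl. Anal. \textbf{9} (2010), 307--326.

\bibitem[FLM]{FLM} F. Ferrari, Q. Liu \& J. J. Manfredi, \emph{On the
horizontal mean curvature flow for axisymmetric surfaces in the
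Heisenberg group}, Commun. Contemp. Math. \textbf{16} (2014), 1350027.

\bibitem[Hu]{Hu} G. Huisken, \emph{Asymptotic behavior for singularities
of the mean curvature flow}, J. Differential Geom. \textbf{31} (1990),
285--299.

\end{thebibliography}

\end{document}
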